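\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mb}{\mathbf}
\newcommand{\bs}{\boldsymbol}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Optimal Distortion Decay of Parallel Multi-Stage MIMO FBMC Transceivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The parallel multi-stage architecture for MIMO filterbank multicarrier (FBMC) systems is analyzed for arbitrary stage matrices. With $2M$ subcarriers, $K_T$ transmit stages and $K_R$ receive stages, the Taylor-based matrices of Mestre and Gregoratti leave a distortion power of order $M^{-2\min(K_T,K_R)}$. Their asymptotic formula is extended to general matrices, under much weaker smoothness assumptions. It is then shown that, with perfect reconstruction pulses and for almost every channel, the same filterbanks can reach $M^{-2D^*}$, where $D^*=\lfloor\max(K_TN_T,K_RN_R)/N_S\rfloor$ for $N_T$ transmit antennas, $N_R$ receive antennas and $N_S$ streams. If $N_S=\min(N_T,N_R)$ and the pulse satisfies an explicit rank condition, no bounded choice of stage matrices does better on any part of the band. An example shows that this converse is false without the restriction on $N_S$. For a frequency flat precoder, the smallest possible distortion is determined together with its leading constant.
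\end{abstract}

\section{Introduction}

Filterbank multicarrier modulation with offset QAM (FBMC/OQAM) offers well localized subcarriers and needs no cyclic prefix \cite{siohan}. Its orthogonality, however, is lost when the channel varies within a subcarrier band. A single matrix per subcarrier then leaves intersymbol and intercarrier interference, which limits the performance at high signal to noise ratio.

One family of remedies applies multi-tap filters to each subcarrier \cite{ihalainen,amin}. Another, introduced by Mestre, Majoral and Pfletschinger \cite{mmp}, runs several filterbanks in parallel, built on successive derivatives of the prototype pulse. Mestre and Gregoratti \cite{mg} extended it to both ends of a MIMO link. They take the stage matrices to be the Taylor coefficients of an ideal precoder and receiver, and their main theorem describes the distortion up to $o(M^{-2K})$, where $K=\min(K_T,K_R)$. With perfect reconstruction (PR) pulses, the leading term has order $M^{-2K}$. The architecture was later adapted to doubly selective channels \cite{doubly}. Rottenberg, Mestre, Horlin and Louveaux \cite{single} optimized a single stage, and found that the $M^{-2}$ term can be removed when one end has at least $2N_S$ antennas.

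Here we keep the filterbanks of \cite{mg} and ask how small the distortion can be made by choosing the stage matrices freely. We first extend \cite[Theorem~1]{mg} to general stage matrices and remove most of its smoothness assumptions. We then show that, for almost every channel, the exponent $\min(K_T,K_R)$ can be replaced by
\begin{equation}\label{eq:Dstar}
D^*=\left\lfloor\frac{\max(K_TN_T,\,K_RN_R)}{N_S}\right\rfloor .
\end{equation}
The cancellation found in \cite{single} is the case of one stage and $D^*=2$. Our main result is a matching converse for $N_S=\min(N_T,N_R)$, a condition met by all the links simulated in \cite{mg}. It allows joint design of both ends, with matrices that depend arbitrarily on $M$, the subcarrier, the pulse and the channel. We know of no earlier lower bound of this kind. We also show that the converse does not extend to all $N_S$.

Several of the tools are borrowed. The design solves a matrix Hermite--Pad\'e problem \cite{bl}, and using spare antennas to cancel channel derivatives is the idea of \cite{single}. Lemma~\ref{lem:bessel} is a standard type of estimate in Gabor analysis \cite{groch}. The dimension counts resemble those used for interference alignment \cite{bct}, and our example pulses are built from rotations, as in lapped transforms \cite{malvar}.

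As in \cite{mg}, the channel is time invariant and perfectly known, and it stays fixed as $M$ grows. The two-sided converse needs bounded stage matrices and a rank condition on the pulse. We prove that pulses with overlapping factor $3$ can meet this condition at any prescribed order, but we do not settle the converse for pulses that violate it.

Section~\ref{sec:model} sets up the model and Section~\ref{sec:design} describes the design. Section~\ref{sec:perf} states the results, Section~\ref{sec:ex} gives examples and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\section{Signal model}\label{sec:model}

Let $1\le N_S\le\min(N_T,N_R)$, $h=1/(2M)$ and $\eps=\pi/M$. The subcarrier frequencies are $\omega_k=k\eps$. The channel has a bounded, $2\pi$-periodic frequency response $\mb H(\omega)$ of size $N_R\times N_T$. We say that it has $L$ taps if $\mb H(\omega)=\sum_{l<L}\mb H_l\ee^{-\jj l\omega}$. ``Almost every'' refers to Lebesgue measure on the taps.

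Time is measured in symbol periods, and signals are sampled at $t\in h(\mathbb Z+\frac12)$, with inner product $\langle f,g\rangle_h=h\sum_tf(t)\overline{g(t)}$. We write
\[
g_{k,n}(t)=\jj^{k+n}\ee^{\jj2\pi kt}g(t-n/2),\qquad \hat g(\nu)=\int g(t)\ee^{-\jj2\pi\nu t}dt .
\]
The prototypes $p,q$ are real and supported in $[-\kappa/2,\kappa/2]$, where the integer $\kappa$ is the overlapping factor. The $\ell$th transmit stage uses the pulse $p_\ell=(-\jj h)^\ell p^{(\ell)}$, whose transform is $(\eps\nu)^\ell\hat p(\nu)$, and $q_\ell$ is defined in the same way. The transmitted signal and the symbol estimates are
\begin{equation}\label{eq:model}
\mb x=\sum_{k=0}^{2M-1}\sum_{n\in\mathbb Z}\sum_{\ell<K_T}\mb A_\ell(\omega_k)\mb d_{k,n}\,(p_\ell)_{k,n},
\qquad
\hat{\mb d}_{k,n}=\re\sum_{\ell<K_R}\mb B_\ell(\omega_k)\langle\mb y,(q_\ell)_{k,n}\rangle_h ,
\end{equation}
where $\mb y$ is the noiseless channel output. The entries of the symbols $\mb d_{k,n}\in\mathbb R^{N_S}$ are uncorrelated, with zero mean and variance $P_s/2$. The stage matrices $\mb A_\ell$ ($N_T\times N_S$) and $\mb B_\ell$ ($N_S\times N_R$) are $2\pi$-periodic, and together they form a \emph{design}. A design is \emph{fixed} if it does not depend on $M$, and \emph{bounded} if its matrices are bounded uniformly in frequency and in $M$.

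Up to signs of the symbols and a time reversal of $q$, the transceiver of \cite{mg} is the \emph{Taylor design} $\mb A_\ell=\mb A^{(\ell)}/\ell!$, $\mb B_\ell=\mb B^{(\ell)}/\ell!$, where $\mb B\mb H\mb A=\mb I$. Our $\mb B$ is called $\mb B^H$ there.

On the sampling grid, $g_{k+2M,n}=(-1)^{M+1}g_{k,n}$, and we extend $\mb d_{k,n}$ in $k$ by the same rule. Define real matrices $\mb w_{m,r}(k)$ by
\[
\hat{\mb d}_{k,n}=\sum_{-M<m\le M}\sum_{r\in\mathbb Z}(-1)^{m(n+r)}\mb w_{m,r}(k)\,\mb d_{k+m,n+r},
\]
and let them be zero for other $m$. Lemma~\ref{lem:alias} shows that they do not depend on $n$. The distortion power per complex symbol, at subcarrier $k$ and stream $i$, is
\begin{equation}\label{eq:Pe}
P_e(k,i)=P_s\big\|\mb e_i^T\big(\mb w(k)-\delta\,\mb I\big)\big\|^2 .
\end{equation}
Here $\mb e_i$ is a canonical vector, $\delta$ is the array equal to one at $(m,r)=(0,0)$ and zero elsewhere, and all norms are Euclidean over all indices.

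The pulses will enter through the arrays
\begin{equation}\label{eq:c}
c_{m,r}[\Phi]=\re\Big\{\jj^{m+r}\int\Phi(\nu,\nu-m)\,\hat p(\nu-m)\overline{\hat q(\nu)}\,\ee^{-\jj\pi r\nu}d\nu\Big\},\qquad m,r\in\mathbb Z .
\end{equation}
The pair $p,q$ is PR if $c[1]=\delta$. In general we put $\Delta=\|c[1]-\delta\|$.

\section{Proposed approach}\label{sec:design}

The stages of a subcarrier act together as one matrix polynomial in frequency:
\[
\mb a_y(\omega)=\sum_{\ell<K_T}\mb A_\ell(y)(\omega-y)^\ell,\qquad
\mb b_x(\omega)=\sum_{\ell<K_R}\mb B_\ell(x)(\omega-x)^\ell .
\]
The path from the subcarrier at $y$ to the subcarrier at $x$ is therefore described by
\[
\mb E(x;u,v)=\mb b_x(\omega)\mb H(\omega)\mb a_y(\omega),\qquad \omega=x+u=y+v .
\]
A fixed design has \emph{order} $D$ at $x$ if $\mb E(x;u,v)=\mb I+O((|u|+|v|)^D)$. The substitution $(\mb a,\mb H,\mb b)\mapsto(\mb b^T,\mb H^T,\mb a^T)$, which we call transposition, exchanges the two ends and preserves this property on any interval.

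The Taylor design makes $\mb b_x$ close to $\mb B$. It is enough, however, to make $\mb b_x\mb G$ close to $\mb I$, where $\mb G=\mb H\mb A$. Each order of accuracy then costs $N_S$ equations per row instead of $N_R$.

Let $\mb T_{K,D}[\mb G](x)$ be the $KN_R\times DN_S$ block Toeplitz matrix whose $(\ell,i)$ block, for $0\le\ell<K$ and $0\le i<D$, is $\mb G^{(i-\ell)}(x)/(i-\ell)!$ if $i\ge\ell$ and zero otherwise. Keep the first $s_R$ Taylor stages, where $0\le s_R\le\min(K_R,D)$. Let $\mb Y_i$ be the coefficient of $u^i$ in $\mb I-\sum_{\ell<s_R}\mb B_\ell(x)u^\ell\mb G(x+u)$, and set
\begin{equation}\label{eq:design}
[\mb B_{s_R},\dots,\mb B_{K_R-1}]=[\mb Y_{s_R},\dots,\mb Y_{D-1}]\;\mb T_{K_R-s_R,D-s_R}[\mb G]^\dagger ,
\end{equation}
where $\dagger$ is the pseudoinverse. If $s_R=D$, the remaining stages are set to zero. The transmitter is obtained by transposition, keeping $s_T$ Taylor stages and using $(\mb B\mb H)^T$ in place of $\mb G$.

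\begin{proposition}\label{prop:design}
Let $\mb A,\mb B,\mb H$ be smooth, with $\mb B\mb H\mb A=\mb I$. Suppose that both Toeplitz matrices have full column rank at every frequency and that $D\le s_T+s_R$. Then the design is smooth and has order $D$ everywhere. If $\mb A$ is constant and $\mb a_y=\mb A$, only the rank condition at the receiver is needed.
\end{proposition}

\begin{IEEEproof}
The rank conditions make the pseudoinverses smooth. They also give $\mb b_x\mb G=\mb I+O(u^D)$ and $\mb B\mb H\mb a_y=\mb I+O(v^D)$. Now use
\begin{equation}\label{eq:split}
\mb b_x\mb H\mb a_y-\mb I=(\mb b_x\mb G-\mb I)+(\mb B\mb H\mb a_y-\mb I)+(\mb b_x-\mb B)\mb H(\mb a_y-\mb A).
\end{equation}
The last term is $O(u^{s_R}v^{s_T})$. The last two terms vanish if $\mb a_y=\mb A$.
\end{IEEEproof}

\section{Performance analysis under FBMC/OQAM}\label{sec:perf}

\subsection{Asymptotic distortion}

Let $\mathcal H^S$ be the Sobolev space of functions on $\mathbb R$ with $S$ square integrable derivatives. For an integer $R\ge1$ we use two assumptions.

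\textbf{(As1)} $p\in\mathcal H^{\max(R,K_T)}$ and $q\in\mathcal H^{\max(R,K_R)}$.

\textbf{(As2)} The design is fixed and bounded, and uniformly in $x$,
\[
\mb E(x;u,v)=\sum_{s=0}^R\mb E_s(x;u,v)+o\big((|u|+|v|)^R\big),
\]
where $\mb E_s$ is a homogeneous polynomial of degree $s$ in $(u,v)$ with bounded coefficients.

By Taylor's theorem, a fixed and bounded design meets (As2) if $\mb H\in\mathcal C^R$ and $\mb A_\ell\in\mathcal C^{R-\ell}$ for $\ell\le R$. Below, $\mb E_s$ stands for $\mb E_s(\omega_k;\cdot,\cdot)$.

\begin{theorem}\label{th:law}
Under (As1) and (As2), uniformly in $k$,
\begin{equation}\label{eq:array}
\Big\|\mb w(k)-\sum_{s=0}^R\eps^sc[\mb E_s]\Big\|=o(\eps^R).
\end{equation}
In particular, if the design has order $D$ at $\omega_k$, with $1\le D\le R$, then
\begin{equation}\label{eq:law}
P_e(k,i)=P_s\Big\|\mb e_i^T\Big((c[1]-\delta)\mb I+\sum_{s=D}^R\eps^sc[\mb E_s]\Big)\Big\|^2+o\big(\eps^R(\Delta+\eps^D)\big).
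\end{equation}
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{app:law}.
\end{IEEEproof}

\begin{corollary}\label{cor:taylor}
Let $K=\min(K_T,K_R)$. Consider the Taylor design, with $\mb H$ continuous, $\mb A\in\mathcal C^{\max(K,K_T-1)}$ and $\mb B\in\mathcal C^{\max(K,K_R-1)}$. Let $p\in\mathcal H^{K_T}$ and $q\in\mathcal H^{K_R}$. If the pulses are PR, then $P_e(k,i)=P_s\eps^{2K}\|\mb e_i^Tc[\mb E_K]\|^2+o(M^{-2K})$, where
\[
\mb E_K=-\frac1{K!}\Big(\mathbb I_{\{K_R=K\}}\mb B^{(K)}\mb H\mb A\,u^K+\mathbb I_{\{K_T=K\}}\mb B\mb H\mb A^{(K)}v^K\Big).
\]
Without PR, (\ref{eq:law}) holds with $D=K$, $R=2K$ and remainder $o(M^{-2K})$, provided that also $p,q\in\mathcal H^{2K}$ and $\mb A,\mb B,\mb H\in\mathcal C^{2K}$.
\end{corollary}

\begin{IEEEproof}
Inserting the Taylor remainders of $\mb A$ and $\mb B$ into (\ref{eq:split}) gives (As2) with $R=K$ and the stated $\mb E_K$. Now apply Theorem~\ref{th:law}.
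\end{IEEEproof}

This gives the expansion of \cite[Theorem~1]{mg} to the same accuracy, with the pulse constants written as integrals. It also applies inside a finite burst, at least $2\kappa$ half-periods from both ends, because $c_{m,r}[\Phi]=0$ for polynomial $\Phi$ and $|r|\ge2\kappa$.

For $K_T=K_R=2$, the assumptions of \cite{mg} require matrices of class $\mathcal C^{47}$, pulses of class $\mathcal C^5$ and bounded independent symbols. Corollary~\ref{cor:taylor} needs $\mathcal C^2$ and $\mathcal H^2$ with PR, and $\mathcal C^4$ and $\mathcal H^4$ without it. The symbols need only be uncorrelated. For a flat precoder and an even PR pulse $p=q$, the leading constant is proportional to $\int\nu^{2K}\hat p^2$, by (\ref{eq:parseval}) below. It is therefore finite only if $p\in\mathcal H^K$.

\subsection{Optimal decay rate}

\begin{theorem}\label{th:ach}
Let $p,q\in\mathcal H^{D^*}$ be PR, and let $L\ge D^*$. For almost every channel with $L$ taps there is a fixed smooth design of order $D^*$, so that
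\[
\max_{k,i}P_e(k,i)=O(M^{-2D^*}).
\]
Moreover, let $\mb A$ be a given constant precoder of full rank. For almost every channel and every smooth left inverse $\mb B$ of $\mb H\mb A$, there is a design with $\mb a_y=\mb A$ and $\mb B_0=\mb B$ that has order $1+\lfloor(K_R-1)N_R/N_S\rfloor$.
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{app:ach}.
\end{IEEEproof}

Stage $\ell$ carries a factor $\eps^\ell$, so only $\mb B_0$ affects the limit of the output noise power. The second design thus improves on the Taylor design with no asymptotic noise penalty.

For the converse, let $p=q$ be even and PR. The interference between subcarriers $2s$ and $2s'$ is measured by the real-linear functionals
\[
\lambda_{s,s',r}[F]=\re\Big\{\jj^r\int F(\nu)\,\hat p(\nu-2s)\hat p(\nu-2s')\,\ee^{-\jj\pi r\nu}d\nu\Big\}.
\]
By PR, $\lambda_{s,s',r}[1]$ is one if $s=s'$ and $r=0$, and zero otherwise.

\begin{definition}
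An even PR pulse $p\in\mathcal H^D$ is \emph{rigid of order $D$} if $\lambda_{0,0,1}[\jj]\,\lambda_{0,1,1}[\jj]\ne0$ and, for some $W\ge1$, the system
\begin{equation}\label{eq:rigid}
\alpha_0=0,\qquad\re\alpha_s(0)=0,\qquad\lambda_{s,s',r}[\beta_s+\alpha_{s'}]=0\qquad(0\le s,s'\le W,\ |r|<2\kappa)
\end{equation}
has only the zero solution in complex polynomials $\alpha_s,\beta_s$ of degree at most $D$.
\end{definition}

For given $W$, this is a rank condition on one finite real matrix. It says that the two ends cannot cancel each other's small perturbations, except in the ways excluded by the first two equations. Those are a filter applied at one end and inverted at the other, and a real gain applied to a subcarrier and then undone.

\begin{proposition}\label{prop:rigid}
For every $D$ there are $\mathcal C^\infty$ pulses with $\kappa=3$ that are rigid of order $D$. Among the even PR pulses with a given $\kappa$, the rigid ones form an open set in $\mathcal H^D$. They are dense in the family (\ref{eq:family}).
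\end{proposition}

\begin{IEEEproof}
See Appendix~\ref{app:rigid}.
\end{IEEEproof}

For a band $\mathcal B\subset[0,2\pi)$, that is, an interval of positive length, put $\bar P_e(\mathcal B)=h\sum_{\omega_k\in\mathcal B}\sum_iP_e(k,i)$.

\begin{theorem}\label{th:conv}
Let $N_S=\min(N_T,N_R)$, let $p=q$ be rigid of order $D^*$, and let $L\ge(D^*+1)(N_S\max(K_T,K_R)+1)$. For almost every channel with $L$ taps, every band $\mathcal B$ and every bounded design,
\[
\liminf_{M\to\infty}M^{2D^*}\bar P_e(\mathcal B)>0 .
\]
If $N_T=N_R=N_S$, so that $D^*=\max(K_T,K_R)$, this holds for every nonconstant channel with finitely many taps.
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{app:conv}.
\end{IEEEproof}

In this regime the optimal rate is therefore exactly $M^{-2D^*}$. It is attained by doing all the frequency selective processing at one end. It is natural to expect the same for every $N_S$, but that is false.

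\begin{proposition}\label{prop:counter}
Let $(N_T,N_R,N_S)=(4,8,3)$ and $(K_T,K_R)=(2,1)$, so that $D^*=2$. For almost every channel with $L\ge4$ taps, every frequency has a neighborhood on which some fixed smooth design has order $3$. With PR pulses in $\mathcal H^3$, the distortion there is $O(M^{-6})$.
\end{proposition}

\begin{IEEEproof}
See Appendix~\ref{app:counter}.
\end{IEEEproof}

\subsection{Optimal constant for a flat precoder}

When the precoder is constant, we need neither rigidity nor boundedness, and the optimum can be found exactly. Put $\mb G=\mb H\mb A$ and $D=\lfloor K_RN_R/N_S\rfloor$. Define
\begin{align*}
\varrho_D&=\min\Big\{\int|Q(\nu)|^2\hat p(\nu)^2d\nu:\ Q\text{ is a monic polynomial of degree }D\Big\},\\
\tau_i(x)&=\min\big\{\|\mb z\|:\ \mb b\,\mb T_{K_R,D+1}[\mb G](x)=[\mb e_i^T,\mb 0,\dots,\mb 0,\mb z]\text{ for some row }\mb b\big\},
\end{align*}
where $\mb z$ is a row of length $N_S$.

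\begin{theorem}\label{th:const}
Let $p=q\in\mathcal H^D$ be even and PR, let $\mb a_y=\mb A$ be constant of full rank, and let $\mb H\in\mathcal C^D$. Suppose that $\mb T_{K_R,D}[\mb G](x)$ has full column rank and $\mb T_{K_R,D+1}[\mb G](x)$ has full row rank. If $\omega_k\to x$, the minimum over all receive matrices satisfies
\[
\min P_e(k,i)=P_s\big(\varrho_D\,\tau_i(x)^2+o(1)\big)(\pi/M)^{2D}.
\]
For almost every channel with $L\ge D+1$ taps, the rank conditions hold and $\tau_i(x)>0$ at every $x$.
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{app:const}.
\end{IEEEproof}

The case $K_R=D=1$ corresponds to the high signal to noise limit studied in \cite{single}. For square systems, where $D=K_R$, the Taylor design has $\int\nu^{2D}\hat p^2$ in place of $\varrho_D$. This is strictly larger for $D\ge2$.

\subsection{Computational Complexity and Latency}

The designs above use the filterbanks and the per-subcarrier products of \cite{mg}, so the cost per symbol and the latency do not increase. The extra work consists of evaluating (\ref{eq:design}) whenever the channel estimate changes. If the Toeplitz matrix is poorly conditioned, a large $M$ may be needed before the higher order pays off. With $s_R=0$ the noise gain is bounded in $M$, but it can exceed that of the pseudoinverse of $\mb G$.

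\section{Examples}\label{sec:ex}

Table~\ref{tab} evaluates the exponents for spatial multiplexing of two streams with $\mb A=\mb I_2$. Its entries come from the formulas above and not from simulation.

\begin{table}[h]
\centering
\caption{Exponent $a$ in the decay $M^{-a}$, for $N_T=N_S=2$ and $K_T=1$.}\label{tab}
\begin{tabular}{|c|c|c|c|c|}\hline
$N_R$&$K_R$&Taylor design \cite{mg}&Same $\mb B_0$ (Theorem \ref{th:ach})&Optimal (Theorems \ref{th:ach}, \ref{th:const})\\\hline
4&1&2&2&4\\
4&2&4&6&8\\
4&3&6&10&12\\
8&2&4&10&16\\\hline
\end{tabular}
\end{table}

For a closed form, let $N_T=N_S=1$, and let antenna $r$ see a pure delay of $l_r$ samples, with the $l_r$ distinct. Then $D=K_RN_R$. The equations for $\mb b$ describe Hermite interpolation at the nodes $l_r$, each of multiplicity $K_R$, followed by evaluation at zero. The interpolation error for $t^D$ is $\prod_r(t-l_r)^{K_R}$, so Theorem~\ref{th:const} holds with $\tau_1=\prod_r|l_r|^{K_R}/D!$.

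\section{Conclusions}\label{sec:concl}

The exponent $\min(K_T,K_R)$ is a feature of the Taylor design, and the architecture itself can do better. For almost every channel the same filterbanks reach the exponent (\ref{eq:Dstar}), which is optimal for rigid pulses and bounded designs when $N_S=\min(N_T,N_R)$. With fewer streams, joint design of the two ends can exceed it on a subband. The exact optimum in that regime remains open, as does the two-sided converse for pulses that are not rigid.

\appendices

\section{Proof of Theorem \ref{th:law}}\label{app:law}

Put $\|g\|_*=\sup_\nu\sum_{l\in\mathbb Z}|g(\nu+l)|$. If $f$ is supported in $[-\kappa/2,\kappa/2]$, Parseval's identity gives $\sum_l|\hat f(\nu+l)|^2\le\kappa\|f\|_2^2$. By the Cauchy--Schwarz inequality, a pulse $p\in\mathcal H^S$ therefore has $\|(1+|\nu|)^{S-1}\hat p\|_*<\infty$.

\begin{lemma}\label{lem:bessel}
If $\|F_m(\nu)\|\le f(\nu)g(\nu-m)$ for all $m\in\mathbb Z$, then
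\[
\sum_{m,r}\Big\|\int F_m(\nu)\ee^{-\jj\pi r\nu}d\nu\Big\|^2\le4\min\big\{\|f\|_2\|g\|_*,\ \|f\|_*\|g\|_2\big\}^2 .
\]
\end{lemma}

\begin{IEEEproof}
By Parseval's identity in $r$, the sum is at most $2\int_0^2\sum_m\big(\sum_lf(\nu+2l)g(\nu+2l-m)\big)^2d\nu$. Apply Young's inequality $\ell^1*\ell^2\subset\ell^2$ to the inner convolution, in either order, and integrate.
\end{IEEEproof}

In particular, $c[\Phi]$ is square summable for every polynomial $\Phi$ of degree at most $R$. For a function $\Psi(u,v)$, write $\Psi^\eps(\nu,\mu)=\Psi(\eps\nu,\eps\mu)$.

We next bound the tails. Fix $\vartheta\in(0,1)$ and let $\Omega=\{\max(|u|,|v|)>\vartheta\}$. Put $S_T=\max(R,K_T)$ and $S_R=\max(R,K_R)$. Suppose that $\Psi$ vanishes outside $\Omega$ and that
\begin{equation}\label{eq:tail}
\|\Psi(u,v)\|\le C\begin{cases}|u|^{S_R}(1+|v|)^{K_T-1},&|u|\ge|v|,\\|v|^{S_T}(1+|u|)^{K_R-1},&|u|<|v|.\end{cases}
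\end{equation}
Then $\|c[\Psi^\eps]\|=o(\eps^R)$. Indeed, on the part $|u|\ge|v|$ we apply Lemma~\ref{lem:bessel} with
\[
f=C|\eps\nu|^{S_R}|\hat q|\,\mathbb I_{\{|\nu|>\vartheta/\eps\}},\qquad g=(1+|\eps\nu|)^{K_T-1}|\hat p| .
\]
Here $\|f\|_2=o(\eps^{S_R})$ and $\|g\|_*=O(1)$. The other part is symmetric.

For a bounded design, $\|\mb E\|\le C(1+|u|)^{K_R-1}(1+|v|)^{K_T-1}$. Hence the restrictions to $\Omega$ of $\mb E$ and of $(1+|u-v|)\mb E$ satisfy (\ref{eq:tail}), as do those of the polynomials $\mb E_s$. Moreover, if $|m|\ge M$, then $|u-v|=\eps|m|\ge\pi$, so the whole integral (\ref{eq:c}) lies in $\Omega$.

\begin{lemma}\label{lem:alias}
Under (As1), for any bounded design, fixed or not, and with $\mb E=\mb E(\omega_k;\cdot,\cdot)$,
\begin{equation}\label{eq:exact}
\mb w_{m,r}(k)=\sum_{l\in\mathbb Z}(-1)^{l(M+1)}c_{m+2Ml,r}[\mb E^\eps],\qquad-M<m\le M .
\end{equation}
The terms with $l\ne0$ form an array of norm $o(\eps^R)$, uniformly in $k$.
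\end{lemma}

\begin{IEEEproof}
In continuous time,
\[
\langle g_{k+m,n+r},f_{k,n}\rangle=(-1)^{m(n+r)}\jj^{m+r}\int\hat g(\nu-m)\overline{\hat f(\nu)}\ee^{-\jj\pi r\nu}d\nu .
\]
Sampling replaces a spectrum $\hat F(\nu)$ by $\sum_l(-1)^l\hat F(\nu-2Ml)$. This series converges absolutely here, because $p_\ell,q_\ell\in\mathcal H^1$. The $l$th alias of $g_{k+m,n+r}$, including its sign, is $(-1)^{l(M+1)}g_{k+m+2Ml,n+r}$. The channel multiplies every alias by $\mb H(\omega_k+\eps\nu)$, by periodicity. Summing over the stages gives (\ref{eq:exact}).

For the second claim, apply the Cauchy--Schwarz inequality to the sum over $l\ne0$ with weights $1+\eps|m+2Ml|$. Their inverse squares have a bounded sum, since $\eps|m+2Ml|\ge\pi(2|l|-1)$. The weighted array is $o(\eps^R)$, by the tail bound for $(1+|u-v|)\mb E$.
\end{IEEEproof}

Now let $\bs\rho=\mb E-\sum_{s\le R}\mb E_s$. Given $\eta>0$, choose $\vartheta$ so that $\|\bs\rho\|\le\eta(|u|^R+|v|^R)$ outside $\Omega$. By Lemma~\ref{lem:bessel}, that region contributes at most $C\eta\eps^R$ to $\|c[\bs\rho^\eps]\|$, with $C$ depending only on the pulses. The region $\Omega$ contributes $o(\eps^R)$. So do the aliases, and the entries of $c[\mb E_s^\eps]=\eps^sc[\mb E_s]$ with $|m|\ge M$. Since $\eta$ is arbitrary, (\ref{eq:array}) follows. Finally, the array in (\ref{eq:law}) has norm $O(\Delta+\eps^D)$, so (\ref{eq:law}) follows from (\ref{eq:Pe}).

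\section{Proof of Theorem \ref{th:ach}}\label{app:ach}

The $d$-jet of a function at a point is the list of its derivatives of orders $0,\dots,d$.

\begin{lemma}\label{lem:shift}
Let $Z$ be a proper complex algebraic set of $d$-jets, and let $L\ge d+1$. For almost every channel with $L$ taps, the $d$-jet of $\mb H$ lies outside $Z$ at every real frequency.
\end{lemma}

\begin{IEEEproof}
The map from the taps to the jet at zero is linear and onto. The preimage of $Z$ is thus a finite union of manifolds of real codimension at least two. The exceptional channels are its images under the one-parameter family $\mb H_l\mapsto\ee^{\jj lx}\mb H_l$, so they form a null set.
\end{IEEEproof}

\begin{lemma}\label{lem:rank}
Let $\mb A$ be constant of full rank, and let $K\le D\le L$. For almost every channel, $\mb T_{K,D}[\mb H\mb A](x)$ has maximal rank at every $x$.
\end{lemma}

\begin{IEEEproof}
By Lemma~\ref{lem:shift}, it suffices to find one jet of $\mb G$ giving maximal rank. Put $n=\min\{N_S(D-K),K(N_R-N_S)\}$, and take
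\[
\mb G(x+u)=\begin{bmatrix}\mb I\\\sum_{i\ge1}\mb C\mb S^{i-1}\mb U\,u^i\end{bmatrix},
\]
where $\mb S$ is an $n\times n$ diagonal matrix with distinct diagonal entries. Let the columns of $\mb U$ be the indicators of a partition of $\{1,\dots,n\}$ into $N_S$ possibly empty sets of size at most $D-K$. Let the rows of $\mb C$ be the indicators of a partition into $N_R-N_S$ such sets of size at most $K$.

Eliminating with the identity blocks gives $\operatorname{rank}\mb T_{K,D}=KN_S+\operatorname{rank}(\mathcal O\mathcal U)$. Here $\mathcal O$ stacks the matrices $\mb C\mb S^\ell$, $\ell<K$, and $\mathcal U=[\mb U,\dots,\mb S^{D-K-1}\mb U]$. Both split into Vandermonde blocks, so $\mathcal O$ is injective and $\mathcal U$ is surjective. The rank is therefore $KN_S+n=\min(DN_S,KN_R)$.
\end{IEEEproof}

For the first claim, we may assume by transposition that $K_RN_R\ge K_TN_T$. Take any constant $\mb A$ of full rank, $s_R=0$ and $D=D^*$. Then Lemma~\ref{lem:rank}, Proposition~\ref{prop:design} and Theorem~\ref{th:law} apply. For the second claim, take $s_R=1$ and apply Lemma~\ref{lem:rank} with $K=K_R-1$.

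\section{Proof of Theorem \ref{th:conv}}\label{app:conv}

Write $D=D^*$ and $N=N_S$. Then $K_T,K_R\le D$ and $N(D+1)>\max(K_TN_T,K_RN_R)$. Suppose that a bounded design has $\bar P_e(\mathcal B)=o(\eps^{2D})$ along a sequence of values of $M$. We will show that the channel belongs to a null set.

Fix a compact band $\mathcal B'$ in the interior of $\mathcal B$. For even $k$ with $x=\omega_k\in\mathcal B'$, let $\mb a_s,\mb b_s$ be the polynomials of subcarrier $k+2s$, for $0\le s\le W$. For a function $F$ that is smooth near $x$, put
\[
\mathsf JF(\nu)=\sum_{\ell\le D}\frac{F^{(\ell)}(x)}{\ell!}(\eps\nu)^\ell,\qquad|F|=\sum_{\ell\le D}\frac{\eps^\ell\|F^{(\ell)}(x)\|}{\ell!}.
\]
The seminorm $|\cdot|$ is submultiplicative.

The remainder of the degree $D$ Taylor polynomial of $\mb b_s\mb H\mb a_{s'}$ is at most $C(|u|^{D+1}+|u|^{2D})$ for all real $u$. Since $p\in\mathcal H^D$, it contributes $O(\eps^{D+1})$ to each functional $\lambda_{s,s',r}$. Lemma~\ref{lem:alias} and (\ref{eq:Pe}) then give
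\begin{equation}\label{eq:tests}
\big\|\lambda_{s,s',r}[\mathsf J(\mb b_s\mb H\mb a_{s'})-\mb I]\big\|\le\eta_k,\qquad\sum_k\eta_k^2=o(\eps^{2D-1}),
\end{equation}
where $\eta_k=\sum_s(\sum_iP_e(k+2s,i)/P_s)^{1/2}+o(\eps^D)$. In particular, $\max_k\eta_k\to0$ and $\sum_k\eta_k=o(\eps^{D-1})$.

From now on we use only (\ref{eq:tests}). It is invariant under transposition, because $\lambda_{s,s',r}$ is symmetric in $s,s'$. We may therefore assume that $N_T=N$. All estimates below are uniform in $k$.

\subsection{Removing a real gain}

Up to $O(\eps)$, the polynomial $\mathsf J(\mb b_s\mb H\mb a_{s'})$ equals its constant term. The tests $s'=s$, $r=0,1$, give $\mb b_s(x)\mb H(x)\mb a_s(x)=\mb I+o(1)$. The square matrices $\mb a_s(x)$ thus have bounded inverses. The tests $s'=s+1$, $r=1$, give $\im(\mb a_s(x)^{-1}\mb a_{s+1}(x))=o(1)$. Hence the real matrices
\[
\mb R_s=\re\big(\mb a_0(x)^{-1}\mb a_s(x)\big)
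\]
are bounded, have bounded inverses, and satisfy $\mb R_s=\mb a_0(x)^{-1}\mb a_s(x)+o(1)$.

\subsection{Using rigidity}

Define, near $x$,
\[
\bs\alpha_s=\mb a_0^{-1}\mb a_s\mb R_s^{-1}-\mb I,\qquad\bs\beta_s=\mb R_s\mb b_s\mb H\mb a_0-\mb I .
\]
Then $\bs\alpha_0=\mb 0$ and $\re\bs\alpha_s(x)=\mb 0$. These functions are $o(1)$ at $x$ and have bounded derivatives there, so $\xi=\max_s(|\bs\alpha_s|+|\bs\beta_s|)\to0$. Also,
\[
(\mb I+\bs\beta_s)(\mb I+\bs\alpha_{s'})=\mb R_s\,\mb b_s\mb H\mb a_{s'}\mb R_{s'}^{-1}.
\]
Real matrices can be taken outside $\lambda_{s,s',r}$, and $\lambda_{s,s',r}[1]=0$ for $s\ne s'$. So (\ref{eq:tests}) yields
\[
\lambda_{s,s',r}[\mathsf J\bs\beta_s+\mathsf J\bs\alpha_{s'}]=O(\eta_k+\xi^2).
\]
The linear map in (\ref{eq:rigid}) is injective and does not depend on $M$. Applying it entrywise gives $\xi\le C(\eta_k+\xi^2)$, and hence $\xi=O(\eta_k)$. In particular,
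\begin{equation}\label{eq:close}
|\mb a_1\mb R_1^{-1}-\mb a_0|=O(\eta_k),\qquad|\mb b_0\mb H\mb a_0-\mb I|=O(\eta_k).
\end{equation}

\subsection{Passing to the limit}

Stack the coefficients of $\mb a_{\omega_k}$, in powers of $\omega$, into a $K_TN\times N$ matrix. This matrix is bounded, and its smallest singular value is bounded below. Let $\Pi_k$ be the orthogonal projector onto its column space.

The first polynomial in (\ref{eq:close}) has degree at most $D-1$, so its coefficients are $O(\eta_k\eps^{1-D})$. Therefore
\[
\sum_k\|\Pi_{k+2}-\Pi_k\|=O\Big(\eps^{1-D}\sum_k\eta_k\Big)=o(1).
\]
Along a subsequence, all the $\Pi_k$ converge uniformly to a single projector. Let $\mb a$ be a polynomial whose coefficient matrix spans its range.

Fix $x\in\mathcal B'$. By Markov's inequality, $\eta_k=o(\eps^D)$ for all but $o(M)$ indices, so we can choose such indices with $\omega_k\to x$. Along a further subsequence, $\mb a_{\omega_k}\to\mb a\mb Q$ for a constant matrix $\mb Q$, and $\mb b_{\omega_k}$ converges. By the second estimate in (\ref{eq:close}), the $D$-jet of the limiting product is that of $\mb I$. Thus $\mb Q$ is invertible and can be absorbed in the receiver. We have found one polynomial $\mb a$ of degree less than $K_T$ such that, for every $x\in\mathcal B'$, some polynomial $\mb b$ of degree less than $K_R$ satisfies
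\begin{equation}\label{eq:limit}
\mb b(\omega)\mb H(\omega)\mb a(\omega)=\mb I+O\big((\omega-x)^{D+1}\big).
\end{equation}

\subsection{Concluding the proof}

Choose $J=K_TN+1$ distinct rational points in $\mathcal B'$. Since $L\ge J(D+1)$, Hermite interpolation shows that the $D$-jets of $\mb H$ at these points can be prescribed freely.

Fix $\mb a$ and the $J$ polynomials $\mb b$, all of rank $N$ at the relevant points, as (\ref{eq:limit}) requires. Then (\ref{eq:limit}) imposes $J(D+1)N^2$ affine equations on the taps. They are independent, because the $\ell$th derivative contains $\mb b(x)\mb H^{(\ell)}(x)\mb a(x)$ and no higher derivative of $\mb H$. The number of complex parameters in the polynomials is
\[
K_TN^2+JK_RN_RN<J(D+1)N^2 .
\]
The solutions in (polynomials, taps) thus form a manifold of smaller dimension than the space of taps, and its projection is a null set. The union over all choices of rational points is still null.

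If also $N_R=N$, then (\ref{eq:limit}) shows that the $D$th derivative of $(\mb H\mb a)^{-1}$ vanishes throughout $\mathcal B'$. Hence $\mb H^{-1}=\mb a(\mb H\mb a)^{-1}$ is a polynomial there, and everywhere by analyticity. A periodic polynomial is constant, which proves the last claim.

\section{Proof of Proposition \ref{prop:rigid}}\label{app:rigid}

Openness holds because the finitely many coefficients in (\ref{eq:rigid}) are continuous in $p$.

Let $p=q$ be real and even. The integral in $c_{m,r}[1]$ is $\jj^{-mr}$ times a real number, so $c_{m,r}[1]=0$ unless $m$ and $r$ are both even. The remaining conditions are Fourier coefficients of the identity
\begin{equation}\label{eq:PR}
\sum_{i\in\mathbb Z}p(t+i/2)\,p(t+i/2+l)=2\,\mathbb I_{\{l=0\}},\qquad l\in\mathbb Z,
\end{equation}
which is therefore equivalent to PR.

Let $\varphi$ be smooth on $[0,\frac14]$, with values in $[0,\frac\pi2]$, equal to $0$ on $[0,\frac18]$ and to $\frac\pi4$ near $\frac14$. Let $\theta$ be smooth with compact support in $I=(\frac18,\frac14)$. Put $f=\sqrt2\cos\varphi$ and $g=\sqrt2\sin\varphi$. For $t\in[0,\frac14]$ define
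\begin{equation}\label{eq:family}
\big(p(t-\tfrac12),\,p(t),\,p(t+\tfrac12),\,p(t+1)\big)=\big(g\cos\theta,\ f\cos\theta,\ -f\sin\theta,\ g\sin\theta\big).
\end{equation}
Set the other values $p(t+i/2)$ to zero and extend $p$ evenly. This pulse is smooth, is supported in $[-\frac54,\frac54]$ and satisfies (\ref{eq:PR}). Replace $\theta$ by $\sigma\theta$, call the resulting pulse $p^\sigma$, and denote $d/d\sigma$ at $\sigma=0$ by a dot. Note that $p^0\ge0$ is supported in $[-\frac38,\frac38]$.

Put $W=D+1$ and $w=|s-s'|$. If $F(s+s'+\mu)=\sum_\ell\chi_\ell(\jj\mu)^\ell$, then
\[
\lambda_{s,s',r}[F]=\pm\sum_\ell\gamma_{w,r,\ell}\re(\jj^r\chi_\ell),\qquad
\gamma_{w,r,\ell}=\int(\jj\mu)^\ell\hat p(\mu+w)\hat p(\mu-w)\ee^{-\jj\pi r\mu}d\mu .
\]
The numbers $\gamma_{w,r,\ell}$ are real, and $\gamma_{w,-r,\ell}=(-1)^\ell\gamma_{w,r,\ell}$. At $\sigma=0$ they vanish for $r=2,3$, because of the support of $p^0$. Also at $\sigma=0$,
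\[
\gamma_{w,1,0}=\int p^0(t+\tfrac14)p^0(t-\tfrac14)\cos(4\pi wt)\,dt>0\qquad(w=0,1),
\]
since the integrand is supported in $|t|\le\frac18$. This gives the first requirement of rigidity for small $\sigma$.

Let $\mathsf L_{w,\ell}=\re[\ee^{\jj4\pi wt}(\partial_t+\jj2\pi w)^\ell]$. Its coefficients have period $\frac12$, and its leading term is $\cos(4\pi wt)\partial_t^\ell$. By Plancherel's identity,
\[
\dot\gamma_{w,r,\ell}=\frac{2(-1)^{wr}}{(2\pi)^\ell}\int\dot p(t+r/2)\,\mathsf L_{w,\ell}\,p^0(t)\,dt .
\]
The integral equals $\int_I\theta\,(g\mathsf L_{w,\ell}f-f\mathsf L_{w,\ell}g)$ for $r=2$, and $\int_I\theta\,g\mathsf L_{w,\ell}g$ for $r=3$.

We claim that $\varphi$ can be chosen so that the functions
\begin{equation}\label{eq:indep}
g\mathsf L_{w,\ell}f-f\mathsf L_{w,\ell}g\quad(1\le\ell\le D),\qquad g\mathsf L_{w,\ell}g\quad(0\le\ell\le D),\qquad1\le w\le W,
\end{equation}
are linearly independent on $I$. First regard them as functions of the free variables $t,\varphi,\varphi',\dots,\varphi^{(D)}$. In a vanishing combination, let $\ell$ be the largest index that occurs, with coefficients $a_w$ and $b_w$ for the two types. If $\ell\ge1$, the coefficient of $\varphi^{(\ell)}$ is $\sum_w(-2a_w+b_w\sin2\varphi)\cos(4\pi wt)$, which forces $a_w=b_w=0$. If $\ell=0$, the combination is $g^2\sum_wb_w\cos(4\pi wt)$, and again $b_w=0$.

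Hence there are finitely many points $(t,\varphi,\dots,\varphi^{(D)})$, with $t\in I$ and $0<\varphi<\frac\pi2$, at which the evaluation matrix of (\ref{eq:indep}) is invertible. By continuity their values of $t$ may be taken distinct. Any admissible $\varphi$ with these jets proves the claim.

We can now choose $\theta$ so that
\[
\dot\gamma_{w,2,\ell}=\dot\gamma_{w,3,\ell}=(-1)^{\lfloor\ell/2\rfloor}\ell\,w^{\ell-1},\qquad1\le w\le W,\quad0\le\ell\le D .
\]
The one value not covered by (\ref{eq:indep}) is $\dot\gamma_{w,2,0}$, which is zero by PR. In (\ref{eq:rigid}), divide the equations with $s\ne s'$ and $r=\pm2,\pm3$ by $\sigma$, and let $\sigma\to0$. In the limit they say that $F=\beta_s+\alpha_{s'}$ satisfies $F'(2s)=F'(2s')=0$.

Taking $s'=0$ gives $\beta_s'(2s)=0$ for $s\ne0$. Then $\alpha_{s'}'$ vanishes at the points $2s$ with $s\notin\{0,s'\}$. There are at least $D$ such points, so $\alpha_{s'}$ is constant. Next, $\beta_s'$ vanishes at the $W$ points $2s'$ with $s'\ne s$, so $\beta_s$ is constant. The tests $r=0,1$ now give $\beta_s+\alpha_s=0$ and $\im(\beta_s+\alpha_{s+1})=0$. With the first two equations of (\ref{eq:rigid}), all the constants vanish.

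The limiting system is thus injective, and so $p^\sigma$ is rigid for small $\sigma\ne0$. For density, join this pair of angles to any other admissible pair by a segment. The minors of (\ref{eq:rigid}) and the numbers $\gamma_{w,1,0}$ are real analytic along it, so all but finitely many of its points give rigid pulses.

\section{Proof of Proposition \ref{prop:counter}}\label{app:counter}

Take $\mb b_x=\mb B(x)$ and $\mb a_y(\omega)=\mb A(y)+(\omega-y)\mb A'(y)$. Put
\[
\mb X_1=\mb H'\mb A+\mb H\mb A',\qquad\mb X_2=\mb H''\mb A+2\mb H'\mb A',\qquad\mb X=[\mb X_1,\mb X_2].
\]
Since $\mb a_y(\omega)=\mb A(\omega)-\frac12v^2\mb A''(\omega)+O(v^3)$, the design has order $3$ wherever
\begin{equation}\label{eq:ode}
\mb B[\mb H\mb A,\mb X]=[\mb I,\mb 0],\qquad\mb B\mb H\mb A''=\mb 0 .
\end{equation}
We solve this locally as a differential equation with state $z=(\mb A,\mb A')$.

Let $\Sigma_0$ be the set of $(x,z)$ at which $\mb X$ has rank $5$ and $[\mb H\mb A,\mb X]$ has rank $8$. On $\Sigma_0$, the first equation in (\ref{eq:ode}) determines $\mb B$. Let $\bs\eta=(\bs\eta_1;\bs\eta_2)$ span $\ker\mb X$, and let $\mb n$ span $\ker\mb B\mb H$. Locally these are rational functions of $z$ and the jet of $\mb H$. The second equation says that $\mb A''=\mb n\bs\zeta$ for some row $\bs\zeta$ of length $3$.

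A variation $\partial\mb X$ is tangent to the matrices of rank $5$ exactly when $\mb B\,\partial\mb X\,\bs\eta=\mb 0$. Along the motion $\mb A''=\mb n\bs\zeta$ we have $\mb X_1'=\mb X_2+\mb H\mb n\bs\zeta$, so this condition reads
\begin{equation}\label{eq:tangent}
\mb Y\bs\eta_2+2\bs\psi\,(\bs\zeta\bs\eta_2)=\mb 0,\qquad\mb Y=\mb B(\mb H'''\mb A+3\mb H''\mb A'),\quad\bs\psi=\mb B\mb H'\mb n .
\end{equation}
Where $\psi_1\ne0$, let $\bs\chi\in\mathbb C^2$ consist of the last two entries of $\mb Y\bs\eta_2-\bs\psi(\mb Y\bs\eta_2)_1/\psi_1$. Call a point of $\Sigma_0$ \emph{regular} if:
\begin{enumerate}
\item the map $\partial z\mapsto\mb B\,\partial\mb X\,\bs\eta$ is onto $\mathbb C^3$;
\item $\psi_1\ne0$, $\bs\eta_2\ne\mb 0$ and $\bs\chi=\mb 0$;
\item the differential of $\bs\chi$ is invertible on the plane of variations $\partial\mb A=\mb 0$, $\partial\mb A'=\mb n\bs\zeta$ with $\bs\zeta\bs\eta_2=0$. (These variations are tangent to $\Sigma_0$.)
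\end{enumerate}
Near a regular point, $\Sigma_0$ and $\Sigma_1=\Sigma_0\cap\{\bs\chi=\mb 0\}$ are manifolds. On $\Sigma_1$, (\ref{eq:tangent}) fixes $\bs\zeta\bs\eta_2$. By 3), there is then a unique smooth choice of $\bs\zeta$ for which the motion is tangent to $\Sigma_1$. Its integral curve solves (\ref{eq:ode}) near the given frequency. We extend $\mb A$ and $\mb B$ from a smaller neighborhood to smooth periodic functions.

We next exhibit one regular point. Let $\mb u_1,\dots,\mb u_8$ be the canonical basis of $\mathbb C^8$. Take $[\mb A,\mb n]=\mb I_4$ and $\mb A'=\mb A\mb e_2\mb e_1^T$. Choose $\mb H,\mb H',\mb H'',\mb H'''$ successively so that
\[
\mb H=[\mb u_1,\mb u_2,\mb u_3,\mb u_8],\quad\mb X_1=[\mb u_4,\mb u_5,\mb u_6],\quad\mb H'\mb n=\mb u_1,\quad\mb X_2=[-\mb u_5,\mb u_7,\mb u_8],\quad\mb Y=\mb I .
\]
Then $\mb B=[\mb I_3,\mb 0]$, $\bs\eta=(\mb e_2;\mb e_1)$, $\bs\psi=\mb e_1$, $\mb H\mb n=\mb X_2\mb e_3$ and $\mb B\mb H'\mb A=-\mb e_2\mb e_1^T$. Condition 2) is immediate. For 1), the variation $\partial\mb A=\mb 0$, $\partial\mb A'=\mb A\mb y\mb e_2^T$ is mapped to $\mb y$.

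For 3), let $\bs\zeta=(0,\zeta_2,\zeta_3)$, so that $\partial\mb X=[\mb H\mb n\bs\zeta,\,2\mb H'\mb n\bs\zeta]$. Differentiating the equations that define $\mb B$, $\bs\eta$ and $\mb n$ gives
\[
\partial\mb B\,[\mb H\mb A,\mb X]=-[\mb 0,\mb 0,2\mb e_1\bs\zeta],\qquad
\mb X\,\partial\bs\eta=-\zeta_2\mb X_2\mb e_3,\qquad
\mb B\mb H\,\partial\mb n=2\zeta_3\mb e_1 .
\]
Thus the columns of $\partial\mb B$ are multiples of $\mb e_1$. Moreover, $\partial\bs\eta_2=-\zeta_2\mb e_3$ modulo $\bs\eta_2$, and $\partial\mb n=2\zeta_3\mb A\mb e_1$ modulo $\mb n$. Modulo $\mb e_1$, we obtain $\partial(\mb Y\bs\eta_2)=-\zeta_2\mb e_3$ and $\partial\bs\psi=-2\zeta_3\mb e_2$. Hence $\partial\bs\chi=(2\zeta_3,-\zeta_2)$, as required.

Regularity is a constructible condition on $z$ and the $3$-jet of $\mb H$. By Chevalley's theorem, the jets that admit a regular point form a constructible set. By 1), 3) and the implicit function theorem, this set contains a neighborhood of the jet above. It therefore contains the complement of a proper algebraic set. Lemma~\ref{lem:shift} and Theorem~\ref{th:law} complete the proof.

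\section{Proof of Theorem \ref{th:const}}\label{app:const}

For an even PR pulse and a polynomial $\Phi$ of degree at most $D$ in the first variable alone,
\begin{equation}\label{eq:parseval}
\|c[\Phi]\|^2=\int\|\Phi(\nu)\|^2\hat p(\nu)^2d\nu .
\end{equation}
This is the known completeness of the OQAM system, which we check entrywise. Let $\hat f=\overline\Phi\hat p$ and $z_{m,r}=\langle p_{m,r},f\rangle$, so that $c_{m,r}[\Phi]=\pm\re z_{m,r}$. Parseval's identity in $m$ and (\ref{eq:PR}) give $\sum|z_{m,r}|^2=2\|f\|_2^2$. In the same way,
\[
\sum_{m,r}z_{m,r}^2=\sum_l\int\overline{f(t)f(l+\tfrac12-t)}\sum_r(-1)^rp(t-\tfrac r2)\,p(t+\tfrac r2-l-\tfrac12)\,dt=0,
\]
because $r\mapsto2l+1-r$ changes the sign of the inner sum. This proves (\ref{eq:parseval}).

Let the row $\mb b$ collect the $i$th rows of the receive matrices, and write
\[
[\mb z_0,\dots,\mb z_D]=\mb b\,\mb T_{K_R,D+1}[\mb G](\omega_k)-[\mb e_i^T,\mb 0,\dots,\mb 0].
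\]
The weights $\mb e_i^T\mb w(k)$ are real-linear in $\mb b$. Applying (\ref{eq:array}) to a real basis, and then (\ref{eq:parseval}), gives
\[
\sqrt{P_e(k,i)/P_s}=\Big\|\hat p(\nu)\sum_{s\le D}(\eps\nu)^s\mb z_s\Big\|_2+o(\eps^D)\|\mb b\| .
\]
The first term is at least a constant times $\max_s\eps^s\|\mb z_s\|$. By the full row rank, it is thus at least $\eps^D(C_1\|\mb b\|-C_2)$, with $C_1>0$. Any sequence with $P_e=O(\eps^{2D})$ therefore has $\mb b$ bounded and $\mb z_s\to\mb 0$ for $s<D$. It follows that $\liminf\|\mb z_D\|\ge\tau_i(x)$. The first term is also at least $\eps^D\sqrt{\varrho_D}\|\mb z_D\|$, which proves the lower bound.

Conversely, let $\mb b^*,\mb z^*$ attain $\tau_i(x)$, and let $\sum_sQ_s\nu^s$ attain $\varrho_D$. By the full column rank, we can change $\mb b^*$ by $o(1)$ so that $\mb z_s=\eps^{D-s}Q_s\mb z^*$ for $s<D$. Then $\mb z_D=\mb z^*+o(1)$, and the lower bound is attained asymptotically.

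For almost every channel, the rank conditions follow from Lemma~\ref{lem:rank}. If $\tau_i(x)=0$, some row $\mb b$ with nonzero first block makes all the $\mb z_s$ vanish. For fixed $\mb b$, these are $N_S(D+1)$ independent equations on the jet of $\mb G$, whereas $\mb b$ has only $K_RN_R<N_S(D+1)$ entries. Such jets lie in a proper algebraic set, and Lemma~\ref{lem:shift} applies.

\end{document}
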